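# Homogenization of nonlocal problems with three kernels: an exact criterion and the sharp range of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capanna, Nakasato, Pereira and Rossi homogenized a nonlocal equation in which three continuous kernels govern the jumps within and between two finely mixed phases. We treat arbitrary measurable kernels that are positive near the diagonal, and we give a necessary and sufficient condition for their limit system to be valid. The condition holds for all kernels if the volume fraction stays away from 0 and 1, and for all volume fractions if the kernels are integrable. We also remove the nondegeneracy hypothesis from their corrector theorem. Finally, let the kernels within the two phases have orders $\alpha,\beta$, and let the kernel between them have order $\gamma$. In dimension $N\ge3$ we prove that the homogenization theorem holds for all volume fractions if and only if $\max(\alpha,\beta)\le\max(\gamma,0)$, or $\alpha=\beta$ and $\gamma\ge1$.

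## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be bounded, open and connected. Put $D=\Omega$ for the Neumann problem. Put $D=\mathbb R^N$ for the Dirichlet problem, in which all unknowns and test functions vanish outside $\Omega$. Let $J,G,R:D\times D\to[0,\infty)$ be measurable and symmetric. Our only standing assumption is that, for some $c_0,\delta>0$,

$$J,G,R\ge c_0\quad\text{for }x\in\Omega,\ y\in D,\ |x-y|<\delta. \tag{P}$$

Let $D=A_n\cup B_n$ be measurable partitions with $\chi_{A_n}\overset*\rightharpoonup X$ in $L^\infty(D)$. Let $K_n$ equal $J$ on $A_n\times A_n$, $G$ on $B_n\times B_n$, and $R$ elsewhere. For $\lambda\ge0$ and $F=(f_1,f_2)\in L^2(\Omega)^2$, we study the weak solutions of

$$\lambda u_n(x)+\int_DK_n(x,y)\big(u_n(x)-u_n(y)\big)\,dy=\chi_{A_n}f_1+\chi_{B_n}f_2\quad\text{in }\Omega. \tag{1}$$

### Previous results

The main theorem of Capanna, Nakasato, Pereira and Rossi [1] concerns continuous kernels of unit mass that are positive on the diagonal, with $\lambda=0$ and $f_1=f_2$. It says that $(\chi_{A_n}u_n,\chi_{B_n}u_n)$ converges weakly to the solution of a system determined by $X$. A corrector is obtained when $X$ is bounded away from 0 and 1. The evolution problem, with the same kernels and $0<X<1$, is treated in [2].

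For singular kernels, Fernández Bonder, Ritorto and Salort [3] and Bellido and Evgrafov [4] handle arbitrary sequences of kernels uniformly comparable to a single fractional kernel. This covers $J,G,R$ of one common positive order. Periodic and ergodic coefficients, including degenerate ones, are studied in [5, 6, 7]. To my knowledge, no previous result covers general partitions with kernels of different orders. In that case the energy space itself depends on $n$.

### Notation

A *volume fraction* is a measurable function $X:D\to[0,1]$. Write $X_1=X$, $X_2=1-X$, $K_{11}=J$, $K_{22}=G$ and $K_{12}=K_{21}=R$. For a pair $U=(U_1,U_2)$ put

$$\|U\|_X^2=\sum_i\int_\Omega X_iU_i^2,\qquad m_X(U)=\sum_i\int_\Omega X_iU_i,$$

$$E_X(U)=\frac12\sum_{i,j}\iint_{D\times D}K_{ij}(x,y)X_i(x)X_j(y)\big(U_i(x)-U_j(y)\big)^2dx\,dy,$$

$$a_X(U)=E_X(U)+\lambda\|U\|_X^2+\kappa\,m_X(U)^2 .$$

Here $\kappa=1$ for the Neumann problem with $\lambda=0$, and $\kappa=0$ otherwise. The bilinear forms associated with $\|\cdot\|_X^2$ and $a_X$ are written $(\cdot,\cdot)_X$ and $a_X(\cdot,\cdot)$. We identify pairs whose difference has zero $\|\cdot\|_X$-norm, and define

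$$W_X=\{U:\|U\|_X^2+E_X(U)<\infty\},\qquad \mathcal C=W_{1/2},\qquad H_X=\text{the closure of }\mathcal C\text{ in }W_X .$$

Thus $\mathcal C$ consists of the pairs of finite unweighted energy. By Lemma 1 below, $(W_X,a_X)$ is a Hilbert space. Hence there is a unique $U\in W_X$ with

$$a_X(U,V)=(F,V)_X\quad\text{for all }V\in W_X. \tag{2}$$

Let $\widehat U$ be the solution of (2) with $W_X$ replaced by $H_X$.

Problem (2) is the weak form of

$$\lambda U_i(x)+\sum_j\int_DK_{ij}(x,y)X_j(y)\big(U_i(x)-U_j(y)\big)\,dy=f_i(x)\quad\text{on }\Omega\cap\{X_i>0\}.$$

When $\kappa=1$, the mean of the data is subtracted from the right side, and data of mean zero give the solution of mean zero. For $\lambda=0$ and $f_1=f_2=-f$, this is the limit system of [1], with $u_A=X_1U_1$ and $u_B=X_2U_2$.

When $X=\chi_{A_n}$, we identify a pair $U$ with the function $\chi_{A_n}U_1+\chi_{B_n}U_2$. Then (2) is the weak form of (1), and it defines $u_n$.

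We say that *homogenization holds at $X$* if, for all $F$ and all partitions with $\chi_{A_n}\overset*\rightharpoonup X$,

$$(\chi_{A_n}u_n,\chi_{B_n}u_n)\rightharpoonup(X_1U_1,X_2U_2)\quad\text{in }L^2(\Omega)^2. \tag{3}$$

We call $(J,G,R)$ *universal* if homogenization holds at every $X$. The convergence theorem of [1] is the universality of continuous kernels, for the data considered there.

### New results

All statements cover both boundary conditions.

**Theorem A (exact criterion).** *Assume (P). Homogenization holds at $X$ if and only if $H_X=W_X$. More precisely:*

*(a) If $H_X=W_X$, then (3) holds, and for every $V\in\mathcal C$,*

$$\lim_{n\to\infty}a_{\chi_{A_n}}\big(u_n-\chi_{A_n}V_1-\chi_{B_n}V_2\big)=a_X(U-V). \tag{4}$$

*(b) For every $X$ there are two sequences of partitions with limit $X$, independent of $F$. Along the first, (3) holds. Along the second, (3) holds with $\widehat U$ in place of $U$.*

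**Corollary B.** *Homogenization holds at $X$ in each of the following cases:*

*(i) $\eta\le X\le1-\eta$ on $D$ for some $\eta>0$, and the kernels satisfy only (P);*

*(ii) $X$ is arbitrary, and in addition to (P) we have $J,G,R\in L^1(\Omega\times D)$.*

*In case (i), and also for arbitrary $X$ if $\sup_{x\in\Omega}\int_D(J+G+R)\,dy<\infty$, the solution $U$ has a representative in $\mathcal C$. For this representative,*

$$u_n-\chi_{A_n}U_1-\chi_{B_n}U_2\to0\quad\text{in energy and in }L^2(\Omega).$$

Corollary B contains the main theorem of [1]. It also gives a corrector with no restriction on $X$.

Our principal result determines how singular a universal triple can be. A kernel has *order* $\sigma\in[0,2)$ if it is comparable to $|x-y|^{-N-\sigma}$ on $\{(x,y)\in\Omega\times D:|x-y|<\delta\}$ and is integrable on the rest of $\Omega\times D$. Kernels in $L^1(\Omega\times D)$ are assigned the order $-1$.

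**Theorem C (classification).** *Let $N\ge2$, let $\Omega$ be Lipschitz, and let $J,G,R$ have orders $\alpha,\beta,\gamma$. Label the phases so that $\alpha\ge\beta$. The triple is universal in each of the following cases:*

- *(U1) $\gamma<0$ and $\alpha\le\max(0,3-N)$;*
- *(U2) $\gamma\ge0$ and $\alpha\le\gamma$;*
- *(U3) $\gamma\ge1$ and $\alpha=\beta$.*

*If $N\ge3$, it is universal in no other case. If $N=2$, the same is true outside the range $\max(\beta,0)\le\gamma<\alpha\le1$. In every case of failure asserted here, homogenization fails at $X=\chi_A$ for some open set $A\Subset\Omega$.*

For example, let $G,R$ be as in [1] and let $J=|x-y|^{-N-2s}$ with $0<s<1$. In the plane, the theorem of [1] remains true exactly when $s\le1/2$. For $N\ge3$ it is false for every $s$.

Weak-* convergence of $\chi_{A_n}$ to $\chi_A$ implies convergence in $L^1_{\rm loc}$. So the failures occur even for strongly convergent partitions.

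I do not classify the excluded planar range or the case $N=1$. Theorem A and Corollary B do apply there.

**Credit for methods.** The distinction between $H$- and $W$-solutions comes from Zhikov's work on weighted Sobolev spaces [8]. Fractal contact sets were used to produce $H\ne W$ for local energies by Balci, Diening and Surnachev [9]. Passing to the limit in products of functions of different variables is the key step in [1]. Comparison with a fixed competitor is used in [4].

## 2. Proof of Theorem A and Corollary B

**Lemma 1.** *We have $\|U\|_X^2\le Ca_X(U)$, with $C$ independent of $X$. The space $(W_X,a_X)$ is a separable Hilbert space in which bounded pairs are dense.*

*Proof.* For the inequality we may assume $\lambda=0$. Put $u=X_1U_1+X_2U_2$ and $v=X_1X_2(U_1-U_2)^2$. Then $\|U\|_X^2=\int_\Omega(u^2+v)$, and

$$\sum_{i,j}X_i(x)X_j(y)\big(U_i(x)-U_j(y)\big)^2=(u(x)-u(y))^2+v(x)+v(y).$$

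We have $\inf_{x\in\Omega}|B(x,\delta)\cap D|>0$. So by (P), $E_X(U)$ controls both $\int v$ and $\iint_{|x-y|<\delta}(u(x)-u(y))^2$.

The latter integral, together with $\kappa(\int u)^2$, controls $\int u^2$. This is the usual nonlocal Poincaré inequality. It follows by covering $\overline\Omega$ with finitely many balls of radius $\delta/4$ and comparing means along chains of intersecting balls. In the Dirichlet case the chains end outside $\Omega$.

Thus $a_X$ is equivalent to $E_X+\|\cdot\|_X^2$. Completeness follows from Fatou's lemma. The space is separable because it embeds in a finite product of Lebesgue $L^2$ spaces. Finally, truncating both components at $\pm M$ gives pairs that converge to $U$ as $M\to\infty$, by dominated convergence. ∎

**Lemma 2.** *Let $X^n\overset*\rightharpoonup X$ and $\sup_na_{X^n}(U^n)<\infty$. Along a subsequence, $X_i^nU_i^n\rightharpoonup X_i\widetilde U_i$ in $L^2(\Omega)$, where $\widetilde U\in W_X$ and $a_X(\widetilde U)\le\liminf a_{X^n}(U^n)$.*

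*Proof.* By Lemma 1 we may assume $X_i^nU_i^n\rightharpoonup w_i$. For bounded $\varphi$, the inequality $z^2\ge2\varphi z-\varphi^2$ gives

$$\int(2\varphi w_i-\varphi^2X_i)\le\liminf\int X_i^n(U_i^n)^2 .$$

Taking the supremum over $\varphi$ shows that $w_i=X_i\widetilde U_i$, with $\|\widetilde U\|_X\le\liminf\|U^n\|_{X^n}$. Also $m_{X^n}(U^n)\to m_X(\widetilde U)$.

Fix $i,j$. Let $\Phi(x,y)=\widetilde U_i(x)-\widetilde U_j(y)$ on the set where $|x|$, $|y|$, $K_{ij}$ and $|\widetilde U_i(x)-\widetilde U_j(y)|$ are all at most $M$. Let $\Phi=0$ elsewhere. The $(i,j)$ integral in $E_{X^n}(U^n)$ is at least

$$\iint K_{ij}X_i^n(x)X_j^n(y)\Big[2\Phi\big(U_i^n(x)-U_j^n(y)\big)-\Phi^2\Big].$$

Tensor products of weakly convergent sequences in $L^2$ converge weakly. Hence this expression tends to $\iint K_{ij}X_i(x)X_j(y)\Phi^2$. Let $M\to\infty$ and sum over $i,j$. ∎

The solution of (2) is the unique minimizer of $\mathcal F_X(V)=a_X(V)-2(F,V)_X$ on $W_X$. It satisfies $a_X(U)\le C\|F\|_{L^2}^2$.

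Let $X^n\overset*\rightharpoonup X$, let $U^n$ be the corresponding solutions, and let $\widetilde U$ be any cluster point in the sense of Lemma 2. Since $\mathcal F_{X^n}(U^n)\le\mathcal F_{X^n}(V)$, we obtain

$$\mathcal F_X(\widetilde U)\le\mathcal F_X(V)\quad\text{whenever }V\in L^2(\Omega)^2\text{ and }\limsup_nE_{X^n}(V)\le E_X(V)<\infty. \tag{5}$$

For $V\in\mathcal C$ we always have $E_{X^n}(V)\to E_X(V)$. Indeed, $K_{ij}(V_i(x)-V_j(y))^2$ is integrable, and $X_i^n(x)X_j^n(y)\overset*\rightharpoonup X_i(x)X_j(y)$.

**Proof of (a).** If $\mathcal C$ is dense, then (5) shows that every cluster point equals $U$. This proves (3). For $V\in\mathcal C$,

$$a_{X^n}(U^n-V)=(F,U^n)_{X^n}-2(F,V)_{X^n}+a_{X^n}(V)\longrightarrow a_X(U-V).$$

**Proof of (b): the first sequence.** Let $\varrho$ be a metric for the weak-* topology on volume fractions. Recall that characteristic functions are dense in this topology. Choose bounded pairs $V^1,V^2,\dots$ that are dense in $W_X$, and fix bounded representatives. Split $\{0<X<1\}$ into disjoint sets $S_1,S_2,\dots$ such that $X_1,X_2\ge\eta_k>0$ on $S_k$.

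Fix $n$ and put $Y^0=X$. We obtain $Y^k$ from $Y^{k-1}$ by replacing its values on $S_k$, where it still equals $X$, by a characteristic function.

Let these characteristic functions converge weak-* to $X$ on $S_k$. The resulting fractions $Y$ satisfy $Y_i=h_iY_i^{k-1}$, where $0\le h_i\le1/\eta_k$ and $h_i\overset*\rightharpoonup1$. Hence $E_Y(V^l)\to E_{Y^{k-1}}(V^l)$ whenever the latter is finite. We can therefore choose $Y^k$ so that

$$\varrho(Y^k,Y^{k-1})\le\frac{2^{-k}}n,\qquad E_{Y^k}(V^l)\le E_{Y^{k-1}}(V^l)+\frac{2^{-k}}n\quad(l\le n).$$

As $k\to\infty$, $Y^k$ converges pointwise to a characteristic function $\chi_{A_n}$, and $\varrho(\chi_{A_n},X)\le1/n$. Fatou's lemma gives $E_{\chi_{A_n}}(V^l)\le E_X(V^l)+1/n$ for $l\le n$. So (5) applies to every $V^l$, and every cluster point equals $U$.

**Proof of (b): the second sequence.** For $0<\varepsilon\le1/4$, put $X_i^\varepsilon=\varepsilon+(1-2\varepsilon)X_i$. Then $W_{X^\varepsilon}=\mathcal C$.

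The corresponding solutions $U^\varepsilon\in\mathcal C$ are bounded in $W_X$, because $X_i\le2X_i^\varepsilon$. Their weak cluster points as $\varepsilon\to0$ lie in $H_X$. Moreover,

$$\|(X_i^\varepsilon-X_i)U_i^\varepsilon\|_{L^2}\le\varepsilon\|U_i^\varepsilon\|_{L^2}\le C\sqrt\varepsilon .$$

So these are also cluster points in the sense of Lemma 2. By (5), they minimize $\mathcal F_X$ on $H_X$. Hence $X_i^\varepsilon U_i^\varepsilon\rightharpoonup X_i\widehat U_i$.

By (a), homogenization holds at each $X^\varepsilon$. The solution maps $F\mapsto(X_iU_i)_i$ are uniformly bounded operators on $L^2(\Omega)^2$, and the weak operator topology is metrizable on bounded sets. A diagonal argument now gives the second sequence.

**Necessity of $H_X=W_X$.** If $H_X\ne W_X$, take $Z\ne0$ that is $a_X$-orthogonal to $H_X$, and let $f_i=\operatorname{sign}Z_i$. Then $a_X(U,Z)=(F,Z)_X>0$, so $U\ne\widehat U$. By (b), homogenization fails. Interlacing the two sequences in (b) even gives partitions for which the left side of (3) has no limit. This proves Theorem A. ∎

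**Proof of Corollary B.** In case (i), $W_X=\mathcal C$. In case (ii), all bounded pairs belong to $\mathcal C$. In both cases $H_X=W_X$.

Suppose that $\sup_{x\in\Omega}\int_D(J+G+R)\,dy<\infty$. Then $\mathcal C=L^2(\Omega)^2$, and the kernels define bounded operators on $L^2(\Omega)$ by Schur's test. On $\Omega\cap\{X_i>0\}$, equation (2) gives

$$U_i(x)=\frac{f_i(x)-\kappa m_X(U)+\sum_j\int_\Omega K_{ij}(x,y)X_j(y)U_j(y)\,dy}{\lambda+\sum_j\int_DK_{ij}(x,y)X_j(y)\,dy}.$$

By (P), the denominator is bounded below on all of $\Omega$. So this formula defines a representative of $U$ in $\mathcal C$. In this case and in case (i), take $V=U$ in (4) and apply Lemma 1. ∎

**Remark (evolution).** Let $S_X(t)$ be the semigroup of the closed form $(E_X,W_X)$, extended by zero on the $\|\cdot\|_X$-orthogonal complement of $W_X$. By the spectral theorem, there is a positive measure $\nu$ on $[0,\infty)$, of mass at most $\|F\|_{L^2}^2$, such that for $\lambda,t>0$,

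$$(U,F)_X=\int\frac{d\nu(s)}{\lambda+s},\qquad (S_X(t)F,F)_X=\int e^{-ts}\,d\nu(s).$$

The functions $(\lambda+s)^{-1}$ span a dense subspace of $C_0[0,\infty)$. So when $H_X=W_X$, Theorem A and polarization give (3) for the evolution problem at every $t>0$. This extends the weak convergence of densities in [2].

## 3. Theorem C: sufficiency

### 3.1. Preliminaries

In the Neumann case let $O=\Omega$. In the Dirichlet case let $O$ be an open cube containing the $\delta$-neighbourhood of $\Omega$. Put $d\mu_i=X_i\chi_O\,dx$, and let $\sigma_{ij}$ be the order of $K_{ij}$. When $\sigma_{ij}\ge0$, define

$$\mathcal E_{ij}(U)=\iint\frac{(U_i(x)-U_j(y))^2}{|x-y|^{N+\sigma_{ij}}}\,d\mu_i(x)\,d\mu_j(y).$$

We also write $[v]_{\sigma,S}^2=\iint_{S\times S}(v(x)-v(y))^2|x-y|^{-N-\sigma}dx\,dy$.

A uniformly bounded family of pairs is bounded in $W_X$ exactly when these energies $\mathcal E_{ij}$ are bounded. Recall that bounded pairs are dense in $W_X$ and that $H_X$ is weakly closed. To prove $H_X=W_X$, it therefore suffices to show the following:

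> Every bounded $U\in W_X$ is the limit, $\mu_i$-a.e. in component $i$, of uniformly bounded pairs in $H_X$ with bounded energies $\mathcal E_{ij}$.

Fix such a $U$. Constants in this section may depend on it.

**Lemma 3.** *If $\gamma\ge0$, every $V\in W_X$ satisfies $V_1=V_2$ a.e. on $\{0<X<1\}$.*

*Proof.* By truncation we may assume that $V$ is bounded. For a.e. $x\in\Omega$ with $X(x)>0$, the integral $\int|x-y|^{-N}(V_1(x)-V_2(y))^2d\mu_2(y)$ is finite. Hence

$$r^{-N}\int_{B(x,r)}(V_1(x)-V_2(y))^2X_2(y)\,dy\to0 .$$

Lebesgue's differentiation theorem gives $X_2(x)(V_1(x)-V_2(x))^2=0$ for a.e. such $x$. ∎

So for $\gamma\ge0$ we may write $U=(u,u)$. In particular, the limit system then reduces to a single equation, with kernel $\sum_{i,j}X_i(x)X_j(y)K_{ij}(x,y)$.

**Choice of scales.** Put

$$e(r)=\sum_{\sigma_{ij}\ge0}r^{-N-\sigma_{ij}}\iint_{|x-y|<20\sqrt N r}(U_i(x)-U_j(y))^2\,d\mu_i(x)\,d\mu_j(y).$$

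Fubini's theorem gives $\int_0^1e(r)\,dr/r<\infty$. Since $1/(r\log(1/r))$ is not integrable at 0, there is a sequence $r\to0$ along which

$$e(r)\log(1/r)\to0. \tag{6}$$

We use only these values of $r$.

**Interpolation.** Let $Q,P$ range over the closed cubes of a grid of side $r$. Write $kQ$ for the concentric dilate, $Q^*=5Q$, and $r_{QP}=r+\operatorname{dist}(Q,P)$. Write $Q\sim P$ if $Q^*\cap P^*\ne\emptyset$; in that case $P^*\subset15Q$. Set

$$\Delta_{ij}(S,T)=\int_S\int_T(U_i(x)-U_j(y))^2\,d\mu_j(y)\,d\mu_i(x),\qquad \Delta_{ij}(S)=\Delta_{ij}(S,S).$$

For $\sigma_{ij}\ge0$, bounded overlap gives

$$\sum_{Q,P}r_{QP}^{-N-\sigma_{ij}}\Delta_{ij}(Q^*,P^*)\le C\mathcal E_{ij}(U),\qquad \sum_Qr^{-N-\sigma_{ij}}\Delta_{ij}(15Q)\le Ce(r). \tag{7}$$

Take uniformly bounded numbers $c_Q$ and $(C/r)$-Lipschitz cutoffs with $\chi_Q\le\psi_Q\le\chi_{3Q}$. The function

$$v=\frac{\sum_Qc_Q\psi_Q}{\sum_Q\psi_Q}$$

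is bounded and $(C/r)$-Lipschitz. By convexity,

$$\iint_{|x-y|>r}\frac{(v(x)-v(y))^2}{|x-y|^{N+\sigma_{ij}}}\,d\mu_i\,d\mu_j\le C\sum_{Q,P}r_{QP}^{-N-\sigma_{ij}}\mu_i(3Q)\mu_j(3P)(c_Q-c_P)^2. \tag{8}$$

For short distances we use the identity

$$v(x)-v(y)=\frac{\sum_Q(\psi_Q(x)-\psi_Q(y))(c_Q-v(y))}{\sum_Q\psi_Q(x)}.$$

For $|x-y|\le r$ it yields

$$(v(x)-v(y))^2\le C\sum_{Q\sim P}\chi_{Q^*}(x)\chi_{3P}(y)\big(\psi_Q(x)-\psi_Q(y)\big)^2(c_Q-c_P)^2. \tag{9}$$

### 3.2. Case (U1)

Since $R$ is integrable, we may treat the two components separately. A component with $\sigma_{ii}<0$ is left unchanged. For any other component write $u=U_i$, $\mu=\mu_i$ and $\sigma=\sigma_{ii}$. Then either $\sigma=0$, or $N=2$ and $0<\sigma\le1$. We approximate $u$ by Lipschitz functions, so that the resulting pairs lie in $\mathcal C$.

In the Dirichlet case we may assume that $u$ vanishes near $\partial\Omega$. To see this, put

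$$\zeta_\varepsilon=\min\{1,(\operatorname{dist}(\cdot,\partial\Omega)/\varepsilon-1)_+\}.$$

The function $1-\zeta_\varepsilon$ is $(1/\varepsilon)$-Lipschitz and is supported on a set of measure $O(\varepsilon)$. Hence $[\zeta_\varepsilon]_{1,O}\le C$. The functions $\zeta_\varepsilon u$ thus have bounded energy and converge to $u$, so it suffices to approximate each of them.

Let $c_Q$ be the $\mu$-mean of $u$ on $Q^*$, or $0$ if $\mu(Q^*)=0$. Then $v\to u$ $\mu$-a.e. by Lebesgue's theorem, and $v$ satisfies the boundary condition for small $r$. Jensen's inequality gives

$$\mu(Q^*)\mu(P^*)(c_Q-c_P)^2\le\Delta_{ii}(Q^*,P^*). \tag{10}$$

By (7) and (8), the energy of $v$ on $\{|x-y|>r\}$ is bounded.

The energy on $\{|x-y|\le\rho\}$ is at most $Cr^{-2}\rho^{2-\sigma}$. Taking $\rho=r$ finishes the case $\sigma=0$. When $N=2$ and $\sigma\le1$, take $\rho=r^2$. Only the range $r^2<|x-y|\le r$ then remains.

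For this range we adapt the cutoffs to $\mu$. We claim that $\psi_Q$ can be chosen so that

$$\int_{Q^*\cap B(y,s)}(\psi_Q(x)-\psi_Q(y))^2\,d\mu(x)\le C\mu(Q^*)(s/r)^3\quad\text{for all }y\text{ and all }s>0. \tag{11}$$

Let $\nu_l$ be the projection of $\mu|_{Q^*}$ onto the $l$-th axis. Call $t\in\mathbb R$ *good* if $\nu_l([t-s,t+s])\le C_1\mu(Q^*)s/r$ for all $s>0$. For a suitable absolute constant $C_1$, the weak type $(1,1)$ maximal inequality shows that the other points form a set of measure at most $r/2$.

Hence there is a Lipschitz function $\eta_l:\mathbb R\to[0,1]$ with these properties:

- it equals 1 on the projection of $Q$ and vanishes off the projection of $3Q$;
- $|\eta_l'|\le2/r$, and $\eta_l'=0$ a.e. outside the good set.

If $\eta_l$ is not constant on $[y_l-s,y_l+s]$, this interval contains a good point. Its $\nu_l$-measure is then at most $2C_1\mu(Q^*)s/r$. Also $|\eta_l-\eta_l(y_l)|\le2s/r$ on this interval. Thus $\psi_Q(x)=\prod_l\eta_l(x_l)$ satisfies (11).

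Insert (11) into (9) and sum over the $O(\log(1/r))$ dyadic distances between $r^2$ and $r$. Since $N+\sigma\le3$, the remaining energy is at most

$$C\log(1/r)\,r^{-N-\sigma}\sum_{Q\sim P}\mu(Q^*)\mu(P^*)(c_Q-c_P)^2\le Ce(r)\log(1/r),$$

by (10) and (7). This tends to zero by (6). ∎

### 3.3. Case (U2)

Write $U=(u,u)$ and use any cutoffs $\psi_Q$. Cubes with $3Q\cap O=\emptyset$ do not affect $v$ on $O$, and we omit them.

Let $Z_Q=Q^*\cap O$, with one exception: in the Dirichlet case, if $3Q\not\subset\Omega$, let $Z_Q=(Q^*\cap O)\setminus\Omega$. Since $\Omega$ is Lipschitz, $|Z_Q|\ge cr^N$ for small $r$. Let $c_Q$ be the Lebesgue mean of $u$ on $Z_Q$. Then $(v,v)\in\mathcal C$, and $v\to u$ a.e. in $O$.

We use two elementary inequalities. First, $\mu_1+\mu_2$ is Lebesgue measure on $O$. So for $S\supset Z_Q$, Jensen's inequality gives

$$\int_S(u-c_Q)^2d\mu_i\le Cr^{-N}\big(\Delta_{ii}(S)+\Delta_{12}(S)\big). \tag{12}$$

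Second, integrating $(u(x)-u(z))^2\le2(u(x)-u(y))^2+2(u(z)-u(y))^2$ gives

$$\mu_j(T)\,\Delta_{ii}(S)\le4\mu_i(S)\,\Delta_{ij}(S,T). \tag{13}$$

Fix $i,j$ with $\sigma_{ij}\ge0$, and recall that $\sigma_{ij}\le\gamma$.

*Distances greater than $r$.* Write $c_Q-c_P=(c_Q-u(x))+(u(x)-u(y))+(u(y)-c_P)$. Square, and integrate over $Q^*\times P^*$ against $\mu_i\otimes\mu_j$. Using (12), (13) and $|Q^*|=Cr^N$, we get

$$\mu_i(Q^*)\mu_j(P^*)(c_Q-c_P)^2\le C\big(\Delta_{ij}(Q^*,P^*)+\Delta_{12}(Q^*)+\Delta_{12}(P^*)\big).$$

Also $\sum_Pr_{QP}^{-N-\sigma_{ij}}\le Cr^{-N-\gamma}\log(1/r)$. By (7), the right side of (8) is therefore at most $C\mathcal E_{ij}(U)+Ce(r)\log(1/r)$.

*Distances at most $r$.* Let $Q\sim P$, $S=15Q$ and $M_i=\mu_i(S)$. By symmetry assume $M_i\le M_j$. Integrating first in $y$ gives

$$\iint_{S\times S,\ |x-y|\le r}\frac{(\psi_Q(x)-\psi_Q(y))^2}{|x-y|^{N+\sigma_{ij}}}\,d\mu_i(x)\,d\mu_j(y)\le Cr^{-\sigma_{ij}}M_i .$$

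By (13), $\Delta_{ii}(S)\le4\Delta_{ij}(S)$. Applying (12) to both $c_Q$ and $c_P$ then gives

$$M_i(c_Q-c_P)^2\le Cr^{-N}\big(\Delta_{ij}(S)+\Delta_{12}(S)\big).$$

By (9) and (7), the energy at these distances is at most $Ce(r)$.

By (6), all the energies $\mathcal E_{ij}$ of $(v,v)$ are bounded. ∎

### 3.4. Case (U3)

By (U2) we may assume $\alpha=\beta>\gamma\ge1$. We show that $[u]_{\alpha,O}<\infty$, so that $U=(u,u)$ already belongs to $\mathcal C$.

The key is the following inequality. The interaction between the phases must be finite, but its size does not enter the bound.

**Lemma 4.** *Let $1<\alpha<2$. On a bounded interval, let $X$ be a volume fraction and let $u$ be a bounded function with*

$$\iint X_1(s)X_2(t)\frac{(u(s)-u(t))^2}{|s-t|^2}\,ds\,dt<\infty. \tag{14}$$

*Put $\Phi(s,t)=\sum_iX_i(s)X_i(t)(u(s)-u(t))^2$. Then*

$$\iint\frac{(u(s)-u(t))^2}{|s-t|^{1+\alpha}}\,ds\,dt\le C_\alpha\iint\frac{\Phi(s,t)}{|s-t|^{1+\alpha}}\,ds\,dt .$$

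*Proof.* Let $\tau=(1+\alpha)/2$. For a subinterval $I$ put

$$p(I)^2=|I|^{\tau-1}\iint_{I\times I}\Phi(s,t)\,|s-t|^{-1-\tau}\,ds\,dt .$$

For $I'\subset I$ we have $p(I')\le(|I'|/|I|)^{(\tau-1)/2}p(I)$. So $p$ decays geometrically along nested intervals of halving length.

Call phase $i$ *dominant* on $I$ if $\int_IX_i\ge|I|/2$. In that case let $b_i(I)$ be the $X_i$-weighted mean of $u$ on $I$. Suppose that $I'\subset I$, that $|I'|\ge|I|/2$, and that $i$ is dominant on both intervals. Jensen's inequality gives

$$|b_i(I)-b_i(I')|^2\le8|I|^{-2}\iint_{I\times I}\Phi\le8p(I)^2. \tag{15}$$

Call $I$ *balanced* if both phases are dominant on it. A balanced interval contains a balanced interval of half its length: slide a window from its left half to its right half. Iterating gives nested balanced intervals $I_k$. By (14),

$$|b_1(I_k)-b_2(I_k)|^2\le4\iint_{I_k\times I_k}X_1(s)X_2(t)\frac{(u(s)-u(t))^2}{|s-t|^2}\to0 .$$

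Summing (15) along this chain shows that $|b_1(I)-b_2(I)|\le Cp(I)$ for every balanced $I$.

Now let $I'\subset I$ with $|I'|=|I|/2$. Let $i$ be dominant on $I$ and $j$ dominant on $I'$. If $i\ne j$, then by continuity there is a balanced interval $I''$ with $I'\subset I''\subset I$. So in all cases $|b_i(I)-b_j(I')|\le Cp(I)$.

Let $s<t$ be Lebesgue points of $u$. Halve $[s,t]$ repeatedly towards each endpoint. The dominant means converge to $u(s)$ and $u(t)$ respectively. Hence

$$|u(s)-u(t)|\le Cp([s,t]).$$

Square this, multiply by $(t-s)^{-1-\alpha}$, and integrate. Since $\tau<\alpha$, for $s'<t'$ we have

$$\iint_{s<s',\ t>t'}(t-s)^{\tau-2-\alpha}\,ds\,dt\le C(t'-s')^{\tau-\alpha}.$$

Fubini's theorem completes the proof. ∎

For nonnegative $\Psi$, polar coordinates give

$$\iint\frac{\Psi(x,y)}{|x-y|^{N+\sigma}}\,dx\,dy=\frac12\int_{S^{N-1}}\int_{\omega^\perp}\iint\frac{\Psi(z+s\omega,z+t\omega)}{|s-t|^{1+\sigma}}\,ds\,dt\,dz\,d\omega .$$

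Suppose first that $O$ is convex. Since $\gamma\ge1$, condition (14) holds on almost every line. Integrating Lemma 4 over all lines gives

$$[u]_{\alpha,O}^2\le C\big(\mathcal E_{11}(U)+\mathcal E_{22}(U)\big).$$

In general, $\overline O$ has a finite open cover whose members meet $O$ in bi-Lipschitz images of convex sets. Bi-Lipschitz changes of variables preserve the finiteness of all the integrals involved. So $u$ has finite seminorm on each piece. Pairs $(x,y)$ that lie in no common piece are at distance bounded below. Hence $[u]_{\alpha,O}<\infty$. ∎

## 4. Theorem C: necessity

In both constructions we take $X=\chi_A$ and find a nonzero continuous linear functional on $W_X$ that vanishes on $\mathcal C$. Then $H_X\ne W_X$, and Theorem A applies.

Fix a closed cube $Q_0$ with $3Q_0\subset\Omega$ and $\operatorname{diam}(3Q_0)<\delta$. Rescale so that its side is 1. Given $0<d<N$, choose $M$ disjoint closed subcubes of side $\theta$ in its interior, where $M\theta^d=1$. We call them its *children*. One can always take $M=2^N$. If $N=2$ and $d<1$, one can instead take two children centred on the horizontal midline.

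Iterating by homotheties gives families $\mathcal Q_k$ of $t_k^{-d}$ cubes of side $t_k=\theta^k$. Distinct cubes of $\mathcal Q_k$ are at distance at least $ct_k$. For a set $S\subset Q_0$, write $S_Q$ for its copy in $Q$.

Let $\langle v\rangle_B$ denote the mean of $v$ over $B$. If two balls $B,B'$ have radii comparable to $w$ and lie within distance $Cw$ of each other, Jensen's inequality gives

$$|\langle v\rangle_B-\langle v\rangle_{B'}|^2\le Cw^{\sigma-N}\iint_{B\times B'}\frac{(v(x)-v(y))^2}{|x-y|^{N+\sigma}}\,dx\,dy. \tag{16}$$

### 4.1. A jump between the phases

**Proposition 5.** *If $0\le\gamma<\min(1,\beta)$, the triple is not universal.*

*Proof.* Choose $\sigma$ and $d$ with $\gamma<\sigma<N-d<\min(1,\beta)$. Take disjoint open balls $B^\pm\subset Q_0$ that avoid the children. All the copies $B_Q^\pm$ are then disjoint. Let $A=\bigcup_QB_Q^+$, the union being over all generations.

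Since $0<\sigma<1$, the characteristic function of a ball has finite seminorm of order $\sigma$. By scaling,

$$[\chi_A]_{\sigma,\mathbb R^N}^2\le\sum_Q[\chi_{B_Q^+}]_{\sigma,\mathbb R^N}^2=C\sum_kt_k^{N-d-\sigma}<\infty.$$

Hence $Z=(\chi_A,0)$ belongs to $W_X$: its $J$- and $G$-energies vanish, and its $R$-energy is finite.

For $V\in W_X$ define

$$\ell_k^+(V)=t_k^d\sum_{Q\in\mathcal Q_k}\langle V_1\rangle_{B_Q^+},\qquad \ell_k^-(V)=t_k^d\sum_{Q\in\mathcal Q_k}\langle V_2\rangle_{B_Q^-}.$$

The balls $B_Q^+$ lie in phase 1, and the balls $B_Q^-$ lie in phase 2. Compare each ball with the corresponding ball of the parent cube. By (16), Cauchy–Schwarz and $\alpha\ge\beta$,

$$|\ell_{k+1}^\pm(V)-\ell_k^\pm(V)|^2\le Ct_k^{d+\beta-N}E_X(V).$$

The exponent is positive. So $\ell=\lim_k(\ell_k^+-\ell_k^-)$ is a continuous functional on $W_X$, and $\ell(Z)=1$.

If $V\in\mathcal C$, then $V_1=V_2$ by Lemma 3, applied with volume fraction $1/2$. Thus (16) gives

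$$|\ell_k^+(V)-\ell_k^-(V)|^2\le Ct_k^{d+\beta-N}E_{1/2}(V)\to0 .$$

So $\ell$ vanishes on $\mathcal C$. ∎

### 4.2. Two interlaced trees in one phase

**Proposition 6.** *Let $N\ge2$ and $\alpha>\max(0,3-N)$. If $\gamma<0$, or if $\alpha>\max(\beta,\gamma)$, the triple is not universal.*

We build $A$ from two trees of tubes that approach the same Cantor set. The tubes are thick enough for each tree to carry a trace on the Cantor set. They are thin enough for the two trees to interact with finite energy. These requirements are compatible because $N+\alpha>3$.

*Proof.* **Parameters.** Put $d=N-\alpha+h$. Choose $h>0$ so small that:

- $d<N$;
- $d<1$ if $N=2$;
- $N-d>\max(\beta,\gamma)$ if $\gamma\ge0$.

For $N=2$ use the arrangement with two children. The inequality $N+\alpha>3$ says that $2N-2>N+1-\alpha$. So we can choose $s>1$ with

$$(s-1)(N+1-\alpha)<h<(s-1)(2N-2). \tag{17}$$

**The trees.** Let $p^+(Q)$ and $p^-(Q)$ be the centres of the top and bottom faces of $Q$. Choose disjoint connected sets $\Gamma^\pm\subset Q_0$, each a finite union of closed segments, such that:

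- $\Gamma^\pm$ meets $\partial Q_0$ exactly at $p^\pm(Q_0)$;
- $\Gamma^\pm$ meets each child $Q$ exactly at $p^\pm(Q)$.

For $N=2$, draw $\Gamma^+$ above the children and $\Gamma^-$ below them. For $N\ge3$, draw $\Gamma^+$ first. The open region between $\partial Q_0$ and the children is connected, and it stays connected when finitely many segments are removed. So $\Gamma^-$ can be drawn too.

Write $t_Q$ for the side of $Q$. There is $\varepsilon\in(0,1/8)$ such that, for cubes $Q,P$ of any generations,

$$\operatorname{dist}(\Gamma_Q^+,\Gamma_P^-)\ge8\varepsilon\max(t_Q,t_P). \tag{18}$$

To see this, assume by symmetry that $t_P\le t_Q$. If $P\not\subset Q$, then $P$ lies in another cube of the generation of $Q$, and the bound follows. If $P\subset Q$, rescale so that $Q=Q_0$. Then $\Gamma_P^-$ lies in the union of $\Gamma^-$, its copies in the children, and the cubes of $\mathcal Q_2$. This is a fixed compact set disjoint from $\Gamma^+$.

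Put $w_k=\varepsilon t_k^s$. For $Q\in\mathcal Q_k$, let $T_Q^\pm$ be the open $w_k$-neighbourhood of $\Gamma_Q^\pm$. Define

$$A^\pm=\bigcup_QT_Q^\pm,\qquad A=A^+\cup A^- .$$

**The trees have finite interaction.** For $P\in\mathcal Q_k$, the tubes belonging to $P$ and all its descendants lie in $3P$. Their total volume is at most

$$Ct_kw_k^{N-1}\sum_{j\ge0}\theta^{j(1+s(N-1)-d)}\le Ct_kw_k^{N-1}.$$

For $Q\in\mathcal Q_k$, (18) shows that the minus tubes in this group are at distance at least $c(t_k+\operatorname{dist}(Q,P))$ from $T_Q^+$. The same holds with the signs exchanged. Also

$$\sum_{P\in\mathcal Q_k}(t_k+\operatorname{dist}(Q,P))^{-N-\alpha}\le Ct_k^{-N-\alpha}.$$

Group each pair of tubes according to the earlier of its two generations. By (17),

$$\iint_{A^+\times A^-}\frac{dx\,dy}{|x-y|^{N+\alpha}}\le C\sum_kt_k^{-d}\,(t_kw_k^{N-1})^2\,t_k^{-N-\alpha}\le C\sum_kt_k^{(s-1)(2N-2)-h}<\infty. \tag{19}$$

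**An element of $W_X$ that separates the trees.** If $\gamma<0$, take $Z=(\chi_{A^+},0)$. By (19), $Z\in W_X$.

If $\gamma\ge0$, choose $\sigma$ with $\max(\beta,\gamma)<\sigma<N-d$. Let $0\le\varphi_Q\le1$ be $(C/t_Q)$-Lipschitz, equal to 1 within distance $\varepsilon t_Q$ of $\Gamma_Q^+$, and equal to 0 beyond distance $2\varepsilon t_Q$. Put $z=\sup_Q\varphi_Q$. By (18), $z=1$ on $A^+$ and $z=0$ on $A^-$. Moreover,

$$[z]_{\sigma,\mathbb R^N}^2\le\sum_Q[\varphi_Q]_{\sigma,\mathbb R^N}^2\le C\sum_kt_k^{N-d-\sigma}<\infty.$$

This bounds the $G$- and $R$-energies of $Z=(z,z)$, and (19) bounds its $J$-energy. So again $Z\in W_X$.

In both cases $Z$ is supported in $3Q_0$, so it is admissible for either boundary condition.

**The functional.** For $V\in W_X$ put

$$\ell_k^\pm(V)=t_k^d\sum_{Q\in\mathcal Q_k}\langle V_1\rangle_{B(p^\pm(Q),w_k)}.$$

All these balls lie in $A$.

Let $Q'$ be a child of $Q\in\mathcal Q_k$. Following $\Gamma_Q^\pm$, we can join $B(p^\pm(Q),w_k)$ to $B(p^\pm(Q'),w_{k+1})$ by a chain of at most $Ct_k/w_k$ balls in $T_Q^\pm$. These balls have radii comparable to $w_k$ and bounded overlap, and consecutive ones intersect. By (16) and Cauchy–Schwarz, the squared difference of the means over the two end balls is at most

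$$Ct_kw_k^{\alpha-N-1}[V_1]_{\alpha,T_Q^\pm}^2 .$$

The sets $T_Q^\pm$ with $Q\in\mathcal Q_k$ have bounded overlap. Averaging over $Q'$ therefore gives

$$|\ell_{k+1}^\pm(V)-\ell_k^\pm(V)|^2\le Ct_k^{d+1}w_k^{\alpha-N-1}[V_1]_{\alpha,A}^2\le Ct_k^{\,q}E_X(V),$$

where $q=h-(s-1)(N+1-\alpha)$ is positive by (17). Hence $\ell=\lim_k(\ell_k^+-\ell_k^-)$ is continuous on $W_X$, and $\ell(Z)=1$.

If $V\in\mathcal C$, then $[V_1]_{\alpha,3Q_0}<\infty$, so the chains need not stay in $A$. Apply the same argument to the straight segment from $p^+(Q)$ to $p^-(Q)$. It gives

$$|\ell_k^+(V)-\ell_k^-(V)|^2\le Ct_k^{\,q}[V_1]_{\alpha,3Q_0}^2\to0 .$$

So $\ell$ vanishes on $\mathcal C$. ∎

### 4.3. End of the proof

Suppose that none of (U1)–(U3) holds.

If $\gamma<0$, then $\alpha>\max(0,3-N)$, and Proposition 6 applies.

If $\gamma\ge0$, then $\alpha>\gamma$, and there are three cases.

- If $\alpha=\beta$, then $\gamma<1$, and Proposition 5 applies.
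- If $\alpha>\beta$ and $N+\alpha>3$, then Proposition 6 applies.
- Otherwise $N=2$ and $\alpha\le1$. Proposition 5 applies if $\beta>\gamma$. What remains is exactly the excluded planar range.

This proves Theorem C. ∎

The failures do not rely on phase-dependent data. For $X=\chi_A$, both $U$ and $\widehat U$ depend only on $\chi_Af_1+(1-\chi_A)f_2$, so we may take $f_1=f_2$. In the Neumann case we may also subtract the mean of the data, since this shifts $U$ and $\widehat U$ by the same constant. The counterexamples therefore apply to the problem as it is posed in [1], with only the kernels changed.
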